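\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\d}{\partial}
\newtheorem{THEO}{Theorem}
\newtheorem{PR}{Proposition}
\newtheorem{CO}{Corollary}
\newtheorem{LM}{Lemma}

\begin{document}
\title{Twistor spinors with isolated zero on Lorentzian $n$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Leitner has constructed a Lorentzian $C^1$-metric in dimension $5$ which carries a twistor spinor with an isolated zero and is not conformally flat around that zero. We construct such metrics of class $C^k$ for every finite $k$, in every odd dimension $n\geq5$ and in dimension $8$. In all other dimensions $n\geq 4$ we prove that the Weyl tensor vanishes near an isolated zero, even if the metric is only $C^1$. The examples are conformal completions of static metrics over asymptotically Euclidean ends with holonomy $\SU(m)$, $\Gt$ or $\Spin(7)$. We determine all decay orders $\tau$ of such ends, and show that the best regularity of a completion is $C^{\tau-1,1}$. For the Eguchi-Hanson metric this is $C^{3,1}$.\\

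MSC-class: 53C50, 53C18, 53C27, 53C29.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{ab1}

The twistor equation is a conformally covariant weakening of the equation for parallel spinors. Unlike parallel spinors, its non-trivial solutions may have zeros. In Riemannian signature W.~K\"uhnel and H.-B.~Rademacher showed that a zero is the point at infinity of an asymptotically Euclidean space with a parallel spinor, and they obtained curved examples from the Eguchi-Hanson metric (cf.\ \cite{KR96}, \cite{KR98}). In this setting faster decay at infinity gives better regularity at the added point (cf.\ \cite{BGR07}).

In Lorentzian signature a whole lightcone has to be added at infinity. F.~Leitner did this in \cite{Lei07} for the product of a time axis with the Eguchi-Hanson metric, filling the interior of the cone with Minkowski space. The result is a $C^1$-metric in dimension $5$, not of class $C^2$, which admits twistor spinors with an isolated zero and is not conformally flat around it. He asked whether the conformal class contains a more regular metric.

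The later results known to us restrict the geometry of smooth metrics. C.~Frances proved that every neighbourhood of a zero contains a conformally flat open set, so that there are no analytic examples. He also showed that for causal conformal vector fields one cannot expect a full neighbourhood to be conformally flat (cf.\ \cite{Fra07}, \cite{FM13}). By \cite{Lei09}, a smooth metric admitting a twistor spinor with isolated zero is, on a dense open set, locally conformal to a product $-ds^2+h$, where $h$ has a parallel spinor. We know of no curved example with an isolated zero other than the one in \cite{Lei07}.

Here we determine all dimensions $n\geq4$ and all classes $C^k$, $k\geq 1$, in which curved examples exist. For every finite $k$ they exist precisely when $n$ is odd or $n=8$. Every example has an asymptotically Euclidean end with holonomy $\SU(m)$, $\Gt$ or $\Spin(7)$ and a finite decay order $\tau$, and we list the orders which occur. An end of order $\tau$ has a completion of class $C^{\tau-1,1}$, and none of class $C^\tau$. In particular, Leitner's metric becomes $C^{3,1}$ near the zero after a change of coordinates and of scale, and this is optimal.

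The completion by a flat cone is Leitner's idea, and so is the use of the tractor square of the spinor (cf.\ \cite{Lei09}). We add a construction of ends with prescribed holonomy and order, a gauge at infinity which gains two derivatives, and an analysis of the zero which needs only one derivative of the metric. Section \ref{ab2} describes the ends, metrics and spinors and contains all statements. Section \ref{ab3} contains the proofs.

\section{Ends, metrics and spinors}\label{ab2}

Let $n=d+1\geq4$. We use the signature $(-,+,\dots,+)$ and the Clifford relation $v\cdot v=-g(v,v)$. The complex spinor module $\Delta_{1,d}$ carries a Hermitian form for which multiplication by vectors is symmetric and $|w|^2:=\langle w,e_0\cdot w\rangle$ is positive definite. All questions are local, and we write $[e,f]$ for the spinor field with components $f$ in (a lift of) the orthonormal frame $e$. For a $C^1$-metric we use $C^1$-frames. A \emph{twistor spinor} is a $C^1$-spinor field $\phi$ with
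\begin{equation}\label{tw}
\nabla_v\phi=v\cdot\psi\quad\mbox{for all }v,\qquad\mbox{where }\ \psi:=-\tfrac1nD^S\phi
\end{equation}
and $D^S$ is the Dirac operator. The spinor square $V_\phi$ is defined by $g(V_\phi,v)=\langle\phi,v\cdot\phi\rangle$. The squares of non-zero spinors are non-zero and causal, and they all have the same time orientation.

The curvature components of a $C^1$-metric are distributions of the form
\begin{equation}\label{dist}
f+\textstyle\sum_i\d_if_i\qquad\mbox{with continuous }f,f_i .
\end{equation}
Such distributions can be multiplied by $C^1$-functions. We call two metrics \emph{equivalent} if they differ by a $C^2$-change of coordinates and a positive $C^1$-factor. By approximation, the Weyl tensor $W$ transforms in the usual way under equivalence. We say that $g$ is \emph{curved at} $p$ if $W$ does not vanish identically on any neighbourhood of $p$. For a $C^3$-metric this means that no neighbourhood of $p$ is conformally flat.

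We begin with the Riemannian data. Let $\delta$ be the Euclidean metric on $\RR^d$, with coordinates $y$ and radius $R=|y|$. We denote by $S^{-a}$ the space of smooth functions near infinity whose derivatives of order $j$ are $O(R^{-a-j})$ for all $j\geq0$. For tensors this refers to the components. An \emph{end} is a Ricci-flat metric $h$ on $\{R>R_0\}\subset\RR^d$, $d\geq4$, with $h-\delta\in S^{-2}$. We allow ourselves to enlarge $R_0$, and to change coordinates by maps $y\mapsto y+\zeta(y)$ with $\zeta\in S^{-1}$. The curvature tensor of $h$ is denoted by $\Rm$.

\begin{PR}\label{PR1}
Let $h$ be a non-flat end. There are an integer $\tau\geq d$ and a tensor field $K\neq0$, with harmonic components homogeneous of degree $-\tau-2$, such that $\Rm-K\in S^{-\tau-5/2}$. After a change of coordinates,
\begin{equation}\label{adapted}
h=\delta+u+u',\qquad u\in S^{-\tau},\quad u(y,\cdot)=0,\quad u'\in S^{-2\tau}.
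\end{equation}
\end{PR}

We call $\tau$ the \emph{order} of $h$, and coordinates with (\ref{adapted}) \emph{adapted}. The bound $\tau\geq d$ is familiar from Ricci-flat ALE spaces (cf.\ \cite{BKN89}, \cite{CT94}, \cite{KS24}). We include a proof because we need the gauge (\ref{adapted}).

\begin{LM}\label{LMA}
An end has a unique orthonormal frame $A$ which is parallel along the coordinate rays and tends to the coordinate frame at infinity. In this frame the holonomy group is the same subgroup $H\subset\SO(d)$ at all points, and the parallel spinors are those with constant $H$-invariant components. In adapted coordinates the matrix of $A$ is $1-u/2$ modulo $S^{-2\tau}$.
\end{LM}

\begin{PR}\label{PR2}
A non-flat end of dimension $d=n-1$ with a non-zero parallel spinor, holonomy $H$ and order $\tau$ exists if and only if $(n,H,\tau)$ appears in the following table.
\[
\begin{array}{c|c|c|c}
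n&H&\tau&N\\ \hline
2m+1\geq5&\SU(m)&\tau\geq2m&2\\
8&\Gt&\tau\geq9&2\\
9&\Spin(7)&\tau\geq8&1
\end{array}
\]
\end{PR}

The last column records the dimension $N$ of the space $\Delta_{1,d}^H$ of invariant spinors (cf.\ \cite{Wan89}). For $n=8$ note that $\Delta_{1,7}$ consists of two copies of the spinor module of $\Spin(7)$.

Next we complete an end. On Minkowski space $(\RR^n,g_0)$ we write $x=(x_0,x')$, $r=|x'|$ and $q=r^2-x_0^2$. As in \cite{Lei07}, let $L=\{q\leq0\}$ and $L_o=\{q=0\}$. The inversion
\[
\Psi(x)=x/q=:(s,y)
\]
has differential $q^{-1}\Lambda$, where $\Lambda v=v-2g_0(x,v)x/q$ is a reflection. Let $h$ be a non-flat end in adapted coordinates. The set $B=L\cup\{0<q<r/R_0\}$ is an open star-shaped neighbourhood of the origin. On it we define a metric and an orthonormal frame by
\[
g_h=\begin{cases}q^2\,\Psi^*(-ds^2+h)&\mbox{on }B\sm L,\\ g_0&\mbox{on }L,\end{cases}
\qquad
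e=\begin{cases}\Lambda A\Lambda&\mbox{on }B\sm L,\\ 1&\mbox{on }L.\end{cases}
\]
Here frames are written as matrices, and $A$ is extended by the vector $\d_s$. For $w\in\Delta^H_{1,d}$ we set
\[
\phi_w=[\,e\,,\,x\cdot w\,],\qquad\mbox{and}\qquad V_0=-(r^2+x_0^2)\,\d_{x_0}-2x_0r\,\d_r .
\]
By $C^{k,1}$ we mean that the derivatives of order $k$ are locally Lipschitz.

\begin{THEO}\label{TH1}
Let $h$ be any end as in Proposition \ref{PR2}, in adapted coordinates.
\begin{enumerate}
\item The metric $g_h$ and the frame $e$ are of class $C^{\tau-1,1}$ on $B$, and smooth off $L_o$.
\item The Weyl tensor of $g_h$ vanishes on $L$ and is non-zero on a dense subset of $B\sm L$. No metric equivalent to $g_h$ near the origin is of class $C^\tau$.
\item The twistor spinors of $(B,g_h)$ are exactly the fields $\phi_w$. They form a space of dimension $N$.
\item We have $V_{\phi_w}=|w|^2V_0$ and $g_h(V_0,V_0)=-q^2$. For $w\neq0$ the origin is the only zero of $\phi_w$.
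\end{enumerate}
\end{THEO}

Conversely, every curved example has such an end. No regularity beyond $C^1$ is assumed anywhere, not even away from the zero.

\begin{THEO}\label{TH2}
Let $g$ be a Lorentzian $C^1$-metric in dimension $n\geq4$, and let $\phi$ be a twistor spinor with an isolated zero at $p$. After multiplying $\phi$ by a constant, the following holds near $p$ in suitable coordinates centred at $p$.
\begin{enumerate}
\item We have $g(V_\phi,V_\phi)=-\sigma^2$ for a $C^1$-function $\sigma$ with $d\sigma=dq+o(|x|)$.
\item Where $\sigma\neq0$, the metric $\sigma^{-2}g$ is locally a product $-ds^2+h$ with $V_\phi=\d_s$, and $h$ is Ricci-flat with a parallel spinor. Where $\sigma<0$, it is flat.
\item Suppose that $g$ is curved at $p$. Then $h$, taken on the transversal $\{x_0=0\}\sm\{p\}$, is isometric near $p$ to a non-flat end. Its data $(n,H,\tau)$ appear in the table of Proposition \ref{PR2}, and no metric equivalent to $g$ near $p$ is of class $C^\tau$.
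\end{enumerate}
\end{THEO}

\begin{CO}\label{CO1}
Let $n\geq4$ and $1\leq k<\infty$. There is a Lorentzian $C^k$-metric in dimension $n$ which is curved at an isolated zero of a twistor spinor if and only if $n$ is odd or $n=8$. No such metric is of class $C^\infty$.
\end{CO}

The metrics $g_a$ of \cite{Lei07} are given by the same formula as $g_h$, applied to the Eguchi-Hanson metric in its customary coordinates. These coordinates are not adapted, which costs two derivatives. If changes of coordinates are admitted, Leitner's question therefore has the following answer at the zero.

\begin{CO}\label{CO2}
Near the origin the metric $g_a$, $a>0$, is equivalent to a metric of class $C^{3,1}$, and to no metric of class $C^4$.
\end{CO}

We add two comments on the scope of these statements. The ends are only required to exist outside a ball, and we do not extend them to complete manifolds. Also, Theorem \ref{TH2} describes the geometry on both sides of the cone $\{\sigma=0\}$ and bounds the regularity. We do not claim that the two sides can be joined in only one way.

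\section{Proofs of the statements}\label{ab3}

Let $\Delta$ be the Euclidean Laplacian and $E=\sum y_i\d_i$. For $c<a$ the operator $E+c$ is bijective on $S^{-a}$, with inverse $f\mapsto-\int_1^\infty t^{c-1}f(ty)\,dt$. We use two classical facts.
\begin{itemize}
\item[(F1)] Let $f\in S^{-a}$ and $\Delta f\in S^{-b-2}$ with $0<a<b$ and $b\notin\mathbb Z$. Then, modulo $S^{-b}$, $f$ is a finite sum of homogeneous harmonic functions of integral degrees $\leq\min(-a,2-d)$. This is the multipole expansion (cf.\ \cite{Bar86}).
\item[(F2)] Let $(a^{ij})$ be positive definite and of class $C^{2,1}$. A smooth vector valued function with $|\sum a^{ij}\d_i\d_jf|\leq C(|\d f|+|f|)$ which vanishes to infinite order at a point vanishes near that point (cf.\ \cite{Aro57}).
\end{itemize}
We also use that Ricci-flat Riemannian metrics are real analytic in harmonic coordinates (cf.\ \cite{DK81}). The linearised curvature of a symmetric tensor $u$ is
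\[
\cR(u)_{iajb}=\tfrac12(\d_a\d_ju_{ib}+\d_i\d_bu_{aj}-\d_a\d_bu_{ij}-\d_i\d_ju_{ab}).
\]
If $u(y,\cdot)=0$, then differentiating this relation gives
\begin{equation}\label{rad}
\cR(u)(\cdot,y,\cdot,y)=-\tfrac12E(E+1)u .
\end{equation}

\begin{LM}\label{LMG}
Let $h$ be an end with $\Rm\in S^{-b-2}$, $b\geq2$. After a change of coordinates, (\ref{adapted}) holds with $b$ in place of $\tau$. If already $h-\delta\in S^{-b}$, one can take $\zeta\in S^{1-b}$.
\end{LM}

{\bf Proof.} Suppose that $v=h-\delta\in S^{-a}$ with $2\leq a\leq b$. Define $f\in S^{2-a}$ and $\zeta\in S^{1-a}$ by
\[
2(E-1)f=-v(y,y),\qquad (E-1)\zeta=-v(y,\cdot)-df .
\]
Contracting the second equation with $y$ gives $(E-2)\langle y,\zeta\rangle=(E-2)f$, so $\langle y,\zeta\rangle=f$. The second equation now says that $u_{ij}=v_{ij}+\d_i\zeta_j+\d_j\zeta_i$ satisfies $u(y,\cdot)=0$. The pullback of $h$ by $y+\zeta$ is $\delta+u$ modulo $S^{-2a}$. If $a=b$, we are done.

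Otherwise, note that the curvature of the pullback is $\cR(u)$ modulo $S^{-2a-2}$. By (\ref{rad}), $u\in S^{-a'}$ with $a'=\min(b,2a)$. We repeat the argument with $a'$ and reach $b$ after finitely many steps.\hfill$\Box$\\

{\bf Proof of Proposition \ref{PR1}.} On a Ricci-flat space $\nabla^*\nabla\Rm$ is quadratic in $\Rm$. Since $\Rm\in S^{-4}$, we see that $\Rm\in S^{-a}$ implies $\Delta\Rm\in S^{-a-4}$. We apply (F1) successively with $a=\frac72,\frac92,\dots$ and $b=a+1$. Either we meet a first non-zero harmonic term $K$, of degree $-\tau-2$ with $\tau\geq2$, or $\Rm\in S^{-a}$ for all $a$.

In the second case we may assume $h-\delta\in S^{-5}$ by Lemma \ref{LMG}. The Kelvin transform $f(z)=|z|^{2-d}\,\Rm(z/|z|^2)$ of the components is smooth and vanishes to infinite order at $0$. It satisfies an inequality as in (F2), with coefficients $a^{ij}=\delta^{ij}+O(|z|^5)$ of class $C^4$. Hence $h$ is flat near infinity, and by analyticity everywhere. This is excluded.

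So $K$ exists, and it is not affected by our changes of coordinates. Lemma \ref{LMG} gives (\ref{adapted}). By (\ref{rad}), $u$ agrees modulo $S^{-\tau-1/2}$ with
\begin{equation}\label{u1}
u_1=-\frac{2}{\tau(\tau-1)}K(\cdot,y,\cdot,y).
\end{equation}
Thus $K=\cR(u_1)$, and in particular $u_1\neq0$.

As $K$ has zero Ricci contraction, $u_1$ is trace-free, and $\beta=\mathrm{div}\,u_1$ satisfies $\beta(y)=0$ and $\d_i\beta_j+\d_j\beta_i=\Delta(u_1)_{ij}$. Contraction with $y$ gives $-(\tau+2)\beta=-2\beta$. So $\beta=0$ and $u_1$ is harmonic. Therefore $u_1=R^{2-d-2\ell}T(y)$, where $T$ is a symmetric matrix of homogeneous polynomials of degree $\ell=\tau+2-d$ with $T(y)y=0$. This is impossible for $\ell=0$. It is impossible for $\ell=1$ as well, since a $3$-tensor which is symmetric in the first two and skew in the last two indices is zero. Hence $\tau\geq d$.\hfill$\Box$\\

{\bf Proof of Lemma \ref{LMA}.} The equation for $A$ is $EA=-\Gamma A$, where $\Gamma\in S^{-2}$ is the contraction of the Christoffel symbols with $y$. Integration from infinity gives a unique solution with $A\to1$, and $A-1\in S^{-2}$. The frame is orthonormal because $h\to\delta$. Its connection form $\omega$ lies in $S^{-3}$ and satisfies $\omega(E)=0$.

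Join two given points by two radial segments and a circular arc of large radius $R$. In the frame $A$ the parallel transport along this path is $1+O(R^{-2})$. Letting $R\to\infty$, we see that the holonomy algebra and the components of a parallel spinor agree at the two points. The group $H$ is connected since the end is simply connected. Finally, in adapted coordinates $\Gamma=\frac12Eu$ modulo $S^{-2\tau}$, which gives the last claim.\hfill$\Box$\\

Let $\cN=\{\xi\in\CC^d:\sum\xi_i^2=0\}$ be the complex null cone. It is irreducible. Recall from the theory of spherical harmonics that every decaying homogeneous harmonic function is of the form $T(\d)R^{2-d}$ with a homogeneous polynomial $T$, and that it is zero exactly if $T$ vanishes on $\cN$. We call $T|_\cN$ its \emph{symbol}. The symbol $\hat K$ of $K$ has degree
\[
\theta:=\tau+4-d .
\]
We identify $\mathfrak{so}(d)$ with $\Lambda^2\RR^d$.\\

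{\bf Proof of Proposition \ref{PR2}: necessity.} Let $\hh$ be the Lie algebra of $H$. By Lemma \ref{LMA}, $K$ takes values in $\mathrm{Sym}^2\hh$. The second Bianchi identity then shows that
\begin{equation}\label{sym}
\hat K(\xi)\in\mathrm{Sym}^2\mathcal F_\xi,\qquad \mathcal F_\xi:=\hh_\CC\cap(\xi\wedge\CC^d),\qquad\xi\in\cN\sm\{0\}.
\end{equation}
So for $\xi$ in a dense subset of $\cN$, the algebra $\hh_\CC$ contains an endomorphism of rank two whose image contains $\xi$.

If $H$ preserved a non-trivial orthogonal splitting of $\RR^d$, such an endomorphism would act on one summand only, and $\xi$ would lie in its complexification. These $\xi$ are not dense in $\cN$, so $H$ is irreducible. A non-flat Ricci-flat metric is not locally symmetric. By the theorems of Berger and Wang, the existence of a parallel spinor now forces $H$ to be $\SU(m)$, $\SP(m)$, $\Gt$ or $\Spin(7)$, in dimension $2m$, $4m$, $7$ or $8$ respectively (cf.\ \cite{Wan89}, \cite{Joy00}).

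For $H=\SP(m)$ the image of an element of $\hh_\CC$ is invariant under the three complex structures $J_1,J_2,J_3$. Hence $\xi,J_1\xi,J_2\xi,J_3\xi$ are linearly dependent for all $\xi\in\cN$. If $m\geq2$, this fails for $\xi=a+ib$ with unit vectors $a,b$ in orthogonal quaternionic lines. Only $\SP(1)=\SU(2)$ remains.

Since $\tau\geq d$, it remains to prove $\tau\geq9$ for $H=\Gt$. Let $\alpha_1,\alpha_2$ be the simple roots, $\alpha_1$ short, and let $\varpi_1=2\alpha_1+\alpha_2$ and $\varpi_2=3\alpha_1+2\alpha_2$ be the fundamental weights. The complex group acts transitively on $\cN\sm\{0\}$, which contains the highest weight vector $\xi_0$ of $\CC^7$, of weight $\varpi_1$. In terms of the cross product, $\xi\wedge v\in\hh_\CC$ means $\xi\times v=0$. The kernel of $v\mapsto\xi_0\times v$ is spanned by the vectors of weights $\varpi_1$, $\alpha_1+\alpha_2$, $\alpha_1$, and it equals $\xi_0\times\xi_0^\perp$. Thus $\mathcal F_{\xi_0}$ is the sum of the root spaces of $\varpi_2$ and $\varpi_2-\alpha_2=3\varpi_1-\varpi_2$.

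The polynomial maps of degree $\theta$ on $\cN$ which satisfy (\ref{sym}) form a non-zero finite-dimensional module. Let $f$ be a lowest weight vector in it, of weight $\varpi$. The orbit of the line $\CC\xi_0$ under the negative unipotent subgroup is dense in $\cN$. So $f(\xi_0)$ is non-zero, and it has weight $\varpi+\theta\varpi_1$. The root group of $-\alpha_2$ fixes $\xi_0$ and $f$. Hence $f(\xi_0)$ is the lowest vector of $\mathrm{Sym}^2\mathcal F_{\xi_0}$, and $\varpi=(6-\theta)\varpi_1-2\varpi_2$. As $-\varpi$ is dominant, we get $\theta\geq6$, that is, $\tau\geq9$.\hfill$\Box$\\

{\bf Proof of Proposition \ref{PR2}: existence.} Let $(n,H,\tau)$ be in the table, and let $\hh$ be the Lie algebra of $H$. We construct $h=\delta+\sum_{j\geq1}u_j$ with $u_j$ homogeneous of degree $-j\tau$. The coordinates will be harmonic rather than adapted.

\emph{Step 1: the leading term.} Let $u_1=T(\d)R^{2-d}$, where
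\[
T(\xi)=\begin{cases}
\xi_1^{\tau-d}\;J\xi\otimes J\xi&\mbox{for }\SU(m),\\
\xi_1^{\tau-9}\;(\xi\times M\xi)\otimes(\xi\times M\xi)&\mbox{for }\Gt,\\
\xi_1^{\tau-8}\;(J\xi\otimes J\xi+J'\xi\otimes J'\xi)&\mbox{for }\Spin(7).
\end{cases}
\]
In the first line $J$ is the complex structure. In the third line $J,J'$ are the complex structures of two different subgroups $\SU(4)$ of $\Spin(7)$. In the second line $M$ is a real skew matrix such that $\xi\wedge(\xi\times M\xi)$ does not vanish identically on $\cN$. It exists because this expression is linear in $M$ and $\xi_0\times\xi_0^\perp$ has dimension $3$.

For $\xi\in\cN$, each of the vectors $v=J\xi$, $J'\xi$, $\xi\times M\xi$ is null and orthogonal to $\xi$, and $\xi\wedge v\in\hh_\CC$. For $\Gt$ this follows from $\xi\times(\xi\times a)=\langle\xi,a\rangle\xi-\langle\xi,\xi\rangle a$. So $u_1$ is harmonic, trace-free and divergence-free. The symbol of $\cR(u_1)$ arises from $T$ on replacing each $v\otimes v$ by $-\frac12(\xi\wedge v)\otimes(\xi\wedge v)$. Hence $\cR(u_1)$ has values in $\mathrm{Sym}^2\hh$.

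The forms $\xi\wedge J\xi$, $\xi\in\cN$, span a non-zero ideal of $\mathfrak{su}(m)_\CC$, and thus all of it. In the third case it follows that $\xi\wedge J\xi$ and $\xi\wedge J'\xi$ are independent for generic $\xi\in\cN$. Therefore $\cR(u_1)\neq0$ in all cases.

\emph{Step 2: the formal series.} Put $\beta_i=h^{ab}(\d_ah_{bi}-\frac12\d_ih_{ab})$, with summation over repeated indices. For $h=\delta+u$ the equation
\begin{equation}\label{red}
2\,\mathrm{Ric}_{ij}=\d_i\beta_j+\d_j\beta_i
\end{equation}
has the form $\Delta u=\sum_{\nu\geq2}G_\nu(u,\dots,u)$. Here $G_\nu$ is multilinear and $\mathrm O(d)$-equivariant, contains two derivatives in total, and has constant coefficients of size at most $C^\nu$. For $j\geq2$ we have to solve
\begin{equation}\label{rec}
\Delta u_j=\sum_{\nu\geq2}\ \sum_{j_1+\dots+j_\nu=j}G_\nu(u_{j_1},\dots,u_{j_\nu}).
\end{equation}
For a spherical harmonic $f$ of degree $\ell$ one has
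\begin{equation}\label{eig}
\Delta(R^{-a}f)=(a+\ell)(a+2-d-\ell)\,R^{-a-2}f .
\end{equation}
We say that a homogeneous function has \emph{angular degree} $\leq\ell$ if its restriction to the unit sphere is a polynomial of degree $\leq\ell$. Let
\[
\ell_j=j\tau+2-d-(j-1)c,\qquad c=d-4\ \mbox{ if }d\geq5,\qquad c=4\ \mbox{ if }d=4 .
\]
Then $u_1$ has angular degree $\leq\ell_1$. We claim inductively that the right side of (\ref{rec}) has angular degree $\leq\ell_j$. Granting this, (\ref{eig}) with $a=j\tau$ shows that (\ref{rec}) has a unique homogeneous solution of angular degree $\leq\ell_j$. Moreover, the factors by which we divide are at least $j\tau(j-1)\geq j^2$.

Let $d\geq5$, so that $\ell_j=j\theta-2$. Angular degrees add in products, and a derivative or a factor $y_i$ raises them by at most one. So the terms of (\ref{rec}) have angular degree $\leq j\theta-2\nu+2\leq\ell_j$.

Let $d=4$, so that $\ell_j=j(\tau-4)+2$. The group $H=\SU(2)$ acts on tensor fields. We say that a field has \emph{type} $\leq\ell$ if it lies in a sum of irreducible modules of dimension $\leq\ell+1$. By the Clebsch-Gordan formula, these bounds add under equivariant multilinear operations. For homogeneous functions type and angular degree coincide, since $H$ acts simply transitively on $S^3$. Hence the components of a homogeneous tensor field of rank $b$ and type $\leq\ell$ have angular degree $\leq\ell+b$. Now $u_1$ is obtained by applying $\d_1^{\tau-4}$ to an invariant field, so it has type $\leq\tau-4$. By induction the right side of (\ref{rec}), and with it $u_j$, has type $\leq j(\tau-4)$. This proves the claim.

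\emph{Step 3: convergence.} We measure homogeneous functions by the $W^{d,2}$-norm on the unit sphere, which is an algebra norm up to a constant. In (\ref{rec}) all homogeneities and angular degrees are $O(j)$, so each derivative costs a factor at most $Cj$. Inverting $\Delta$ gains the factor $j^{-2}$. Thus, with a new constant,
\[
\|u_j\|\leq\sum_{\nu\geq2}C^\nu\sum_{j_1+\dots+j_\nu=j}\|u_{j_1}\|\cdots\|u_{j_\nu}\| .
\]
So $\sum\|u_j\|t^j$ is majorised by the analytic solution $z(t)$, $z(0)=0$, of $z=\|u_1\|t+C^2z^2/(1-Cz)$. Hence $\|u_j\|$ grows at most geometrically. For large $R$ the series for $h$ converges with all derivatives, it solves (\ref{red}), and $h-\delta-u_1\in S^{-2\tau}$.

\emph{Step 4: the Ricci tensor.} Expand $\beta=\sum\beta^{(j)}$ with $\beta^{(j)}$ homogeneous of degree $-j\tau-1$. Then $\beta^{(1)}=0$ by Step 1, and both counts in Step 2 show that $\beta^{(j)}$ has angular degree $\leq\ell_j+1$. By (\ref{red}) and the contracted Bianchi identity, the first non-zero term $\beta^{(j)}$ would be harmonic. By (\ref{eig}) it would consist of spherical harmonics of degree $j\tau+3-d>\ell_j+1$. So $\beta=0$, and $h$ is an end of order $\tau$ with $K=\cR(u_1)$.

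\emph{Step 5: the holonomy.} The equation $EA=-\Gamma A$ is a regular linear differential equation with coefficients analytic in $R^{-\tau}$. Hence the frame $A$, its connection form and its curvature form have convergent expansions $1+\sum A_j$, $\omega=\sum\omega_j$ and $\Omega=\sum\Omega_j$. The components of these terms are homogeneous of degrees $-j\tau$, $-j\tau-1$ and $-j\tau-2$.

The term $\Omega_j$ has angular degree $\leq\ell_j+2$. Indeed, for $d\geq5$ the $j$-th terms of $\Gamma$ and $\Rm$ have angular degree $\leq j\theta$. The same then holds for $A$, $A^{-1}$ and $\Omega=A^{-1}\Rm\,A$. For $d=4$ the field $\Omega_j$ has rank $4$ and type $\leq j(\tau-4)$.

Since $h$ is Ricci-flat, we have $d{*_h\Omega}+[\omega\wedge *_h\Omega]=0$. Suppose that $\omega_i$ is $\hh$-valued for all $i<j$. Then so is $\Omega_i$, and modulo $\hh$ we obtain
\[
\Omega_j\equiv d\omega_j,\qquad d{*_\delta\Omega_j}\equiv0 .
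\]
So the components of $\Omega_j$ modulo $\hh$ are harmonic. For $j\geq2$ they vanish, because $j\tau+4-d>\ell_j+2$. For $j=1$ they vanish by Step 1. As $\omega_j(E)=0$, we get $-j\tau\,\omega_j=E\lrcorner\, d\omega_j\equiv0$. By induction $\omega$ is $\hh$-valued.

Thus the holonomy group is contained in $H$, and there is a parallel spinor. By the necessity part the holonomy group equals $H$, unless it is a subgroup $\SU(4)$ of $H=\Spin(7)$. But in that case (\ref{sym}) and Step 1 show that the holonomy algebra contains two different copies of $\mathfrak{su}(4)$, which is impossible.\hfill$\Box$\\

We turn to the differentiability of the completion.

\begin{LM}\label{LMR}
Let $f\in S^{-m}$ be defined for $R>R_0$, with an integer $m\geq1$. The function which equals $f(x'/q)$ on $B\sm L$ and zero on $L$ is of class $C^{m-1,1}$ on $B$.
\end{LM}

{\bf Proof.} On $B\sm L$ put $z=x_0/r$, so that $|z|<1$. For $y=x'/q$ and $i,j\geq1$ we compute
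\begin{gather*}
\frac{\d y_i}{\d x_0}=2zRy_i,\qquad \frac{\d y_i}{\d x_j}=(1-z^2)R^2\delta_{ij}-2y_iy_j,\\
\frac{\d z}{\d x_0}=(1-z^2)R,\qquad\frac{\d z}{\d x_j}=-z(1-z^2)y_j .
\end{gather*}
By induction, an $x$-derivative of $f(y)$ of order $k$ is a polynomial in $z$ with coefficients in $S^{k-m}$. Moreover, $R^{-1}=q/r\leq2(r-|x_0|)\leq4\,\mathrm{dist}(x,L)$. So near $L$ the derivatives of order $k\leq m$ are $O(\mathrm{dist}(x,L)^{m-k})$, and the claim follows.\hfill$\Box$\\

{\bf Proof of Theorem \ref{TH1}.} (1) The spatial part of $\Lambda v$ is $v'-2g_0(x,v)y$. Since $u(y,\cdot)=0$, we have on $B\sm L$
\[
(g_h-g_0)(v,v)=u(v',v')+u'\big(v'-2g_0(x,v)y,\ v'-2g_0(x,v)y\big).
\]
This is a polynomial in $x$ whose coefficients are functions of $y$ in $S^{-\tau}$, because $2-2\tau\leq-\tau$. By Lemma \ref{LMA} the same is true for $g_0((e-1)v_1,v_2)=g_0((A-1)\Lambda v_1,\Lambda v_2)$. Now Lemma \ref{LMR} applies.

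(2) The Weyl tensor of $-ds^2+h$ is $\Rm$, which by analyticity is non-zero on a dense set. On $L$ the Weyl tensor of $g_h$ vanishes. On $\{x_0=0\}$ the reflection $\Lambda$ is Euclidean and $q=r^2=R^{-2}$. Along a ray in this hyperplane on which $K\neq0$, the components of $W$ therefore satisfy
\begin{equation}\label{low}
|W|\ \geq\ c\,r^{-4}R^{-\tau-2}=c\,r^{\tau-2}
\end{equation}
for small $r$, with $c>0$. The Weyl tensor of an equivalent $C^\tau$-metric would be of class $C^{\tau-2}$ and would vanish on an open set with the origin in its closure. By Taylor's theorem it would be $o(|x|^{\tau-2})$. This contradicts (\ref{low}).

(3) The parallel spinors of $-ds^2+h$ are the fields $[A,w]$, $w\in\Delta_{1,d}^H$. By conformal covariance (cf.\ \cite{BFGK91}) they give the twistor spinors $[\Lambda A,\sqrt q\,w]$ of $g_h$ on $B\sm L$. Passing to the frame $e=\Lambda A\Lambda$ multiplies the components by the unit vector $\pm x/\sqrt q$. It also reverses the sign of Clifford multiplication, which does not affect the twistor equation. So $\phi_w$ is a twistor spinor on $B\sm L$. In the interior of $L$ it satisfies (\ref{tw}) with $\psi=w$. By continuity it is a twistor spinor on $B$.

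Conversely, let $\phi$ be a twistor spinor of $-ds^2+h$ on $\Psi(B\sm L)$. As the metric is Ricci-flat, $\psi$ is parallel (see (\ref{psi}) below), say $\psi=[A,w']$. Hence $\nabla\nabla\phi=0$, and the curvature annihilates $\phi$. Along the rays in $\{s=0\}$ the components of $\phi$ are $y\cdot w'+O(1)$. Taking leading terms gives $K(v_1,v_2)\cdot y\cdot w'=0$. Since $K(v_1,v_2)\in\hh$ annihilates $w'$, the spatial vector $K(v_1,v_2)y$ annihilates $w'$ too. The tensor (\ref{u1}) is non-zero, so $w'=0$ and $\phi$ is parallel. Finally, by (\ref{tw}) and (\ref{psi}) a twistor spinor of the $C^3$-metric $g_h$ is determined by its restriction to $B\sm L$.

(4) The group $H$ fixes no non-zero vector of $\RR^d$. So the square of $w$ is $-|w|^2e_0$, and the square of $x\cdot w$ is $-|w|^2q\Lambda e_0=|w|^2V_0$. The matrix $e$ fixes the vector $\Lambda e_0$. This gives both formulae. The field $V_0$ vanishes only at the origin.\hfill$\Box$\\

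Before we prove Theorem \ref{TH2}, we recall the tractor square of a twistor spinor (cf.\ \cite{BEG94}, \cite{Lei09}). At first let all data be smooth, and let $P=\frac1{n-2}(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}g)$. Differentiating (\ref{tw}), skewing and taking Clifford contractions gives (cf.\ \cite{BFGK91})
\begin{equation}\label{psi}
\nabla_v\psi=\tfrac12P(v)\cdot\phi .
\end{equation}
If instead $\nabla_v\phi=v\cdot\psi+\chi(v)$ with an error term $\chi$, the same computation gives (\ref{psi}) up to a universal linear expression in $\nabla\chi$. Put
\[
V=V_\phi,\quad U=2V_\psi,\quad\lambda=-2\,\mathrm{Re}\langle\psi,\phi\rangle,\quad F_{ab}=\mathrm{Re}\langle\psi,(e_ae_b-e_be_a)\cdot\phi\rangle .
\]
Then (\ref{tw}) and (\ref{psi}) yield
\begin{equation}\label{prol}
\begin{aligned}
\nabla_aV_b&=\lambda g_{ab}+F_{ab},&\nabla_cF_{ab}&=g_{ca}U_b-g_{cb}U_a-P_{ca}V_b+P_{cb}V_a,\\
\nabla_a\lambda&=-U_a-P_{ab}V^b,\quad&\nabla_cU_a&=\lambda P_{ca}+P_c{}^bF_{ab}.
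\end{aligned}
\end{equation}
The tractor bundle is $\RR Y\oplus TM\oplus\RR X$, where $X,Y$ are null, orthogonal to $TM$, and $\langle X,Y\rangle=1$. Its metric connection is given by $\nabla_vX=v$, $\nabla_vY=P(v)$, and by adding $-P(v,\cdot)X-g(v,\cdot)Y$ to the Levi-Civita connection on $TM$. The equations (\ref{prol}) say that the bivector
\[
\alpha=Y\wedge V+F+\lambda\,X\wedge Y-X\wedge U
\]
is parallel. Consider the function and the symmetric form
\[
Q=\langle\alpha,\alpha\rangle=\tfrac12F_{ab}F^{ab}-\lambda^2-2g(U,V),\qquad Z(t_1,t_2)=\langle t_1\lrcorner\,\alpha,\ t_2\lrcorner\,\alpha\rangle .
\]
We have $\mathrm{tr}\,Z=2Q$ and $Z(X,X)=g(V,V)$. With $Z_b=Z(X,e_b)$, the equations $dQ=0$ and $\nabla Z=0$ contain
\begin{equation}\label{Z}
\begin{gathered}
dQ=0,\qquad \nabla_a\big(Z(X,X)\big)=2Z_a,\\
\nabla_aZ_b=Z(e_a,e_b)-P_{ab}Z(X,X)-g_{ab}Z(X,Y).
\end{gathered}
\end{equation}
The section $\alpha$ is conformally invariant. The transformation rules for $(\phi,\psi)$ and for tractors involve only one derivative of the conformal factor. So for a $C^1$-metric, $\alpha$, $Q$ and $Z$ are continuous and are invariant under $C^1$-rescalings.

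The next lemma rests on a Friedrichs commutator estimate, as used for $C^1$-metrics in \cite{Gra20}.

\begin{LM}\label{LMF}
For a twistor spinor of a $C^1$-metric, the equations (\ref{Z}) hold in the sense of distributions.
\end{LM}

{\bf Proof.} Collect the components of the frame and of $\phi$ in a $C^1$-function $a$, and put $f=(\d a,\psi)$. Equation (\ref{tw}) has the form $G(a)f=0$ with a smooth matrix function $G$. Convolve $a$ and $f$ with a standard mollifier $\eta_\eps$. The result defines a smooth metric and smooth spinors, which satisfy (\ref{tw}) with the error
\[
\chi_\eps(x)=G(a_\eps(x))f_\eps(x)=\int\eta_\eps(x-z)\big[G(a_\eps(x))-G(a(z))\big]f(z)\,dz .
\]
Clearly $\chi_\eps\to0$ locally uniformly. To estimate its derivative at a point $x_1$, split $f(z)$ into $f(x_1)$ and $f(z)-f(x_1)$. The first part gives $[G(a_\eps)-G(a)_\eps]f(x_1)$, and this bracket tends to zero in $C^1$. In the second part the bracket under the integral is $O(\eps)$ and has bounded $x$-derivative. So its contribution is bounded by a constant times the oscillation of $f$ on $\eps$-balls. Hence $\chi_\eps\to0$ locally in $C^1$.

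It follows that (\ref{psi}), (\ref{prol}) and (\ref{Z}) hold for the smoothed data with errors which tend to zero locally uniformly. Note that these errors do not contain the curvature of the smoothed metric. In (\ref{Z}) we can pass to the limit, because $Z(X,X)$ converges in $C^1$, and $P$ has the form (\ref{dist}) with uniformly convergent coefficients.\hfill$\Box$\\

For a $C^1$-metric the tractor connection cannot be integrated along curves. The following lemma serves as a substitute.

\begin{LM}\label{LMS}
Let $D\subset\RR^n$ be an open ball with $0\in\overline D$, and let $\|\cdot\|$ be the norm of $W^{1,2n}(D)$. Let $f$ be a vector valued Lipschitz function on $D$, and put $f_t(x)=f(tx)$. Suppose that for some $m\geq1$ and all small $t>0$ we have $f_t\neq0$ and
\[
\|\d^{m+1}f_t\|_{W^{-m,2n}(D)}\leq Ct\,\|f_t\| .
\]
Then $\|f_t-t^jT\|=O(t^{j+1/2})$ for a homogeneous polynomial $T\neq0$ of some degree $j\leq m$.
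\end{LM}

{\bf Proof.} By Ne\v cas' inequality, the left side of the hypothesis controls the distance in $W^{1,2n}(D)$ from $f_t$ to the polynomials of degree $\leq m$ (cf.\ \cite{Nec66}). So there are homogeneous polynomials $T^i_t$ of degrees $i=0,\dots,m$ with $\|f_t-\sum t^iT^i_t\|\leq Ct\|f_t\|$. For small $t$ the quantity $M(t)=\sum t^i\|T^i_t\|$ is comparable to $\|f_t\|$. Comparing the approximations for $t$ and $t/2$ gives
\begin{equation}\label{inc}
t^i\,\|T^i_{t/2}-T^i_t\|\leq Ct\,M(t).
\end{equation}
It suffices to consider $t=2^{-k}$. By (\ref{inc}) we have $M(t/2)\geq2^{-m}(1-Ct)M(t)$, and hence $M(t)\geq ct^m$ with $c>0$.

Assume that $M(t)=O(t^{j-1/2})$ for some $0\leq j\leq m$. This is true for $j=0$. Then $T^i_t\to0$ for $i<j$, and $T^i_{t/2}-T^i_t=O(t^{j+1/2-i})$ for all $i$. Summing geometric series, we find $T^j_t=T+O(t^{1/2})$ for some $T$, and $t^iT^i_t=O(t^{j+1/2})$ for $i\neq j$. If $T\neq0$, we are done. If $T=0$, then $M(t)=O(t^{j+1/2})$. The lower bound forces $j<m$, and we continue with $j+1$.\hfill$\Box$

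\begin{LM}\label{LMN}
Let $\sigma$ be a $C^1$-function with $d\sigma\neq0$ at all of its zeros except at most one. A distribution of the form (\ref{dist}) which vanishes on $\{\sigma\neq0\}$ is zero.
\end{LM}

{\bf Proof.} Let $\eta$ be a bump function on $\RR$ which equals $1$ near $0$. Near a regular zero, the value of the distribution on a test function $\varphi$ equals its value on $\varphi\,\eta(\sigma/\eps)$. This is $-\int\eps^{-1}\eta'(\sigma/\eps)\,\varphi\sum f_i\d_i\sigma+o(1)$. Taking $\sigma$ as a coordinate and using $\int\eta'=0$, we see that it tends to zero. The exceptional point is removed by a cut-off in a ball of radius $\eps$, with error $O(\eps^{n-1})$.\hfill$\Box$\\

{\bf Proof of Theorem \ref{TH2}.} We choose coordinates with $p=0$ and $g(0)=g_0$, and a $C^1$-frame which is the coordinate frame at $0$. We work on a small ball around $0$ which contains no other zero of $\phi$.

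\emph{Step 1: the zero is of first order.} The spinor $\phi_t$ is a twistor spinor for the frame $e(tx)$, which is $1+O(t)$ in $C^1$ on the unit ball. So it solves the flat equation (\ref{tw}) with an error $\chi$ of $L^{2n}$-norm at most $Ct\|\phi_t\|$. By the remark after (\ref{psi}), $\d^2\phi_t$ is a linear expression in $\d\chi$ with constant coefficients. Thus Lemma \ref{LMS} applies with $m=1$. Since $\phi(0)=0$ and $d\phi_0(x)=x\cdot\psi(0)$, we obtain $\psi(0)\neq0$. By Sobolev's embedding we also obtain
\begin{equation}\label{rate}
t^{-1}\phi(tx)=x\cdot\psi(0)+O(t^{1/2})\qquad\mbox{in }C^{0,1/2}\mbox{ on the unit ball}.
\end{equation}

\emph{Step 2: the algebraic type of $\alpha$.} We have $Q(0)=0$, so $Q\equiv0$ by Lemma \ref{LMF}. Where $V$ is timelike, rescale the metric such that $V$ has unit length. In this scale the first equation of (\ref{prol}), which uses only (\ref{tw}), gives $\lambda=0$ and $F(V,\cdot)=0$. Now both remaining terms of $Q$ are non-negative, so $F=0$ and $U=0$. Thus in this scale
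\begin{equation}\label{par}
\nabla\phi=0,\qquad\nabla V=0,\qquad\alpha=Y\wedge V,\qquad Z=-Y\otimes Y .
\end{equation}

We claim that at every point $Z=-I\otimes I$ for a null tractor $I$, and that $\alpha=I\wedge I'$ with $I'\perp I$ if $I\neq0$. This is a statement about the values of $\phi$ and $\psi$ at one point. Any such values are attained by a twistor spinor on Minkowski space, for which $\alpha$ and $Z$ are parallel and $Q=0$. If its square is timelike somewhere, the claim follows from (\ref{par}). Otherwise $Z(X,X)\equiv0$. In a parallel trivialisation the lines $\RR X$ fill an open part of the null cone. So $Z$ is a multiple of the tractor metric, and $\mathrm{tr}\,Z=0$ gives $Z=0$. The claim is proved.

The tractor $I=\sigma Y+\mu+\rho X$ is determined and continuous up to sign. We have $g(V,V)=-\sigma^2$, and (\ref{Z}) becomes
\begin{equation}\label{sq}
d(\sigma^2)=2\sigma\mu,\qquad\nabla(\sigma\mu)=\mu\otimes\mu-\sigma^2P-\sigma\rho\,g .
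\end{equation}

\emph{Step 3: the function $\sigma$.} Let $D$ be a ball on which $I\neq0$, and choose the sign of $I$ continuously on $D$. At a point with $\sigma=0$ and $\mu=0$, the tractor $I$ is a multiple of $X$, and $I'$ has no $Y$-component. Then $V=0$, so the point is the origin. By (\ref{sq}), $\sigma$ vanishes on no open subset of $D$, and $d\sigma=\mu$ wherever $\sigma\neq0$. In particular, $\sigma$ is locally Lipschitz.

Near a zero of $\sigma$ other than the origin, choose an open convex cone $\mathcal C$ of directions on which $\mu$ is positive. The function $\sigma$ is non-decreasing in these directions. If it vanished at both $x$ and $x+v$ with $v\in\mathcal C$, it would vanish on a neighbourhood of $x+v/2$. So every line in such a direction meets the zero set locally at most once, and this set has measure zero. Hence $d\sigma=\mu$ almost everywhere, and $\sigma\in C^1(D)$. Dividing (\ref{sq}) by $\sigma$ and applying Lemma \ref{LMN}, we get
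\begin{equation}\label{ae}
\nabla d\sigma+\sigma P=-\rho\,g\qquad\mbox{on }D .
\end{equation}

\emph{Step 4: $I$ has no zeros.} Suppose first that $I$ has zeros but does not vanish identically. Then there is a ball $D$ as in Step 3 with a zero of $I$ on its boundary. For this paragraph we move that zero to the origin of the coordinates. Then $\sigma$, $d\sigma$ and $\rho$ tend to zero at $0$. For the metric $g(tx)$, the operator $f\mapsto\nabla df+fP$ differs from $\d^2$ by an operator $W^{1,2n}(D)\to W^{-1,2n}(D)$ of norm $O(t)$. By (\ref{ae}), the trace-free part of $\d^2\sigma_t$ with respect to $g(0)$ therefore has $W^{-1,2n}$-norm at most $Ct\|\sigma_t\|$. The third derivatives of a function are constant linear combinations of the first derivatives of its trace-free Hessian. So Lemma \ref{LMS} applies with $m=2$, and $t^{-j}\sigma_t\to T\neq0$. Since $\sigma=o(|x|)$, we must have $j=2$. But then (\ref{ae}) and $\rho\to0$ give $\d^2T=0$, a contradiction.

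Suppose next that $I\equiv0$, so that $Z\equiv0$. Near the origin $\alpha\neq0$ by Step 1, and the image of $\alpha$ is totally null. In signature $(2,n)$ this image must be a plane. At the origin it is spanned by $X$ and $U$. Hence near the origin we can write, with continuous coefficients,
\[
\alpha=-(X-v+aY)\wedge(U+bY),\qquad v\in TM,\quad v\perp e_0 .
\]
Then $F=v\wedge U$. On the other hand, $\phi=x\cdot\psi(0)+o(|x|)$ gives $F=x\wedge U(0)+o(|x|)$. On the disc of points $x=tU(0)+z$ with $z_0=0$ and $|z|\leq t$, we therefore have $v=z+o(t)$. By Brouwer's theorem, $v$ has a zero on this disc for all small $t>0$. At this zero $a=b=0$, since the plane is totally null. So $V$ vanishes at a point other than the origin, a contradiction.

Thus $I$ has no zeros. At the origin $\sigma$ and $\mu$ vanish, so $g(U,U)=Z(Y,Y)=-\rho^2<0$. After a Lorentz transformation and a constant rescaling of $\phi$ we have $V_\psi(0)=-e_0$. For the flat spinor $x\cdot\psi(0)$ one finds $V=V_0$ and $I=qY+2x-2X$. The components $\rho^2$ and $\rho\mu$ of $-Z$ are polynomials in $(\phi,\psi)$, homogeneous in $\phi$ of degrees $0$ and $1$. With the appropriate sign of $I$ we conclude
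\begin{equation}\label{asy}
d\sigma=dq+o(|x|),\qquad \d V=\d V_0+o(|x|).
\end{equation}
This proves (1).

We shrink the ball so that the errors in (\ref{asy}) are small. Then a point with $\sigma>0$ is joined within $\{\sigma>0\}$ to the hyperplane $\{x_0=0\}$ by decreasing $|x_0|$. Indeed, $\sigma$ increases as long as $|x_0|\geq r/2$, and it is positive afterwards. In the same way a point with $\sigma<0$ is joined within $\{\sigma<0\}$ to the $x_0$-axis by decreasing $r$.

\emph{Step 5: the product structure.} On $\{\sigma\neq0\}$ let $\tilde g=\sigma^{-2}g$. For this metric (\ref{par}) holds, and (\ref{sq}) says $P=0$. Locally $\tilde g(V,\cdot)=-ds$. The tensor $\tilde g+ds^2$ has kernel $\RR V$ and is invariant under the flow of $V$. Let $h$ be its restriction to a smooth transversal. The function $s$ and the projection along the flow define a $C^1$-isometry from $\tilde g+2ds^2$ to $ds^2+h$. An isometry between Riemannian $C^1$-metrics is $C^2$ (cf.\ \cite{CH70}). So $\tilde g=-ds^2+h$ in $C^2$-coordinates, and $h$ is weakly Ricci-flat and has a parallel spinor.

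Harmonic coordinates for $h$ are of class $W^{2,k}$ for all finite $k$. In them $h$ is a weak solution of the usual elliptic system, and hence it is analytic. It follows that $W$ is continuous on $\{\sigma\neq0\}$, and that $\tilde g$ is flat on any component on which it is flat somewhere. Schauder theory for the harmonic coordinates and interior estimates for this system also give the following: if $h-\delta$ is small in $C^{0,1/2}$ on a unit ball, then its norm controls the curvature at the centre.

Now apply $\Psi$ on the cone $\{r<\frac34|x_0|\}$. By (\ref{asy}), in the new coordinates $\tilde g$ tends to $g_0$ and $V$ tends to $-e_0$ at infinity, in the $C^1$-sense. An orbit of $V$ which starts far out in the image of $\{r<\frac12|x_0|\}$ therefore runs to infinity inside this cone in one direction. Along the orbit $|\Rm|_h$ is constant, and by the estimate above it tends to zero. So $\tilde g$ is flat around both halves of the $x_0$-axis near the origin. By the end of Step 4 it is flat on $\{\sigma<0\}$. This proves (2).

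\emph{Step 6: the end.} Let $g$ be curved at $p$, and consider $h$ on the transversal $\{x_0=0\}\sm\{0\}$. If $h$ were flat, then $\tilde g$ would be flat on $\{\sigma>0\}$ as well, and Lemma \ref{LMN} would give $W=0$ near $p$. So $h$ is not flat. Since it is Ricci-flat, we have $d\geq4$.

Let $\mathcal H$ be the space of functions on $\RR^d$ which are locally $C^{0,1/2}$ and whose scale invariant $C^{0,1/2}$-norms on the annuli $\{t\leq R\leq2t\}$ are $O(t^{-1/2})$ as $t\to\infty$. By (\ref{rate}), in the coordinates $y=x'/r^2$ the tensor $h-\delta$ has this decay. We cut it off so that $h=\delta$ on a very large ball. Then $a^{ij}=\sqrt{\det h}\,h^{ij}-\delta^{ij}$ lies in $\mathcal H$, and multiplication by $a^{ij}$ has small norm on $\mathcal H$. The functions $y_k+\zeta_k$ are harmonic if
\[
\Delta\zeta_k=-\d_i\big(a^{ij}(\delta_{jk}+\d_j\zeta_k)\big).
\]
The singular integral operators $\d_i\Delta^{-1}\d_j$ are bounded on $\mathcal H$. So a Neumann series gives a solution with $\d\zeta\in\mathcal H$. Near infinity $y+\zeta$ is a harmonic chart for the original metric, in which $h-\delta$ has the same decay. Interior estimates now give $h-\delta\in S^{-1/2}$. In harmonic coordinates $h-\delta\in S^{-a}$ implies $\Delta h\in S^{-2a-2}$. Finitely many applications of (F1) yield $h-\delta\in S^{-2}$.

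Thus $h$ is a non-flat end. It is analytic and simply connected, so a local parallel spinor extends to all of it, and Proposition \ref{PR2} applies. On the transversal $\sigma=r^2(1+o(1))$ and $V/\sigma\to-e_0$. Hence (\ref{low}) holds for $g$ along a suitable ray, whereas $W=0$ on $\{\sigma<0\}$. As in the proof of Theorem \ref{TH1}, no equivalent metric is of class $C^\tau$.\hfill$\Box$\\

Corollary \ref{CO1} follows from Proposition \ref{PR2} and Theorem \ref{TH1} with $\tau>k$, together with Theorem \ref{TH2}.\\

{\bf Proof of Corollary \ref{CO2}.} The Eguchi-Hanson metric $g_{EH}$ satisfies $g_{EH}-\delta\in S^{-4}$, and the norm of its curvature is a positive multiple of $R^{-6}$ (cf.\ \cite{Lei07}). So $\tau=4$. By Lemma \ref{LMG} there is $\zeta\in S^{-3}$ such that $h=(\mathrm{id}+\zeta)^*g_{EH}$ has the form (\ref{adapted}). We regard $\zeta(x'/q)$ as a spatial vector in $\RR^n$ and extend it by zero to $L$. Put
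\[
f=1+2g_0(x,\zeta)+q|\zeta|^2,\qquad\Theta(x)=\frac{x+q\zeta}{f}.
\]
By Lemma \ref{LMR}, $f$ and $\Theta$ are of class $C^{2,1}$ near the origin. On $L$ we have $f=1$ and $\Theta=\mathrm{id}$, so $\Theta$ is a local diffeomorphism at the origin. Off $L$ we have $\Psi\circ\Theta=\Psi+\zeta$ and $q\circ\Theta=q/f$. Therefore $f^2\,\Theta^*g_a=g_h$ near the origin, and Theorem \ref{TH1} gives both claims.\hfill$\Box$

\end{document}
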